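\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\title[Concentration on spheres by a single barrier]{Nonlinear Schr\"odinger equation with unbounded or vanishing potentials: concentration on spheres by a single barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\abs}[1]{\lvert #1 \rvert}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[proposition]{Lemma}

\begin{document}

\begin{abstract}
Bonheure, Di Cosmo and Van Schaftingen have constructed positive solutions of
\[
 -\eps^2\Delta u+V(x)u=K(x)f(u),\qquad x\in\R^N,
\]
that concentrate on a $k$-dimensional sphere as $\eps\to0$, for potentials that may vanish or be singular. We give a short proof of their theorem. One explicit supersolution supplies the Hardy inequality, the compactness and the decay estimate, for all their growth conditions and every $N\ge2$. We also show that one clause of their statement, on the exact position of the maximum, fails for merely continuous potentials, and we prove a corrected form of it.
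\end{abstract}

\maketitle

\section{Introduction}

If one looks for solutions $\psi(t,x)=e^{-iEt/\eps}u(x)$ of the nonlinear Schr\"odinger equation
\[
 i\eps\,\partial_t\psi=-\eps^2\Delta\psi+(V+E)\psi-\abs{\psi}^{p-1}\psi
\]
with $u>0$, one is led to
\begin{equation}\label{power}
 -\eps^2\Delta u+V(x)u=u^p,\qquad x\in\R^N.
\end{equation}
In the semiclassical limit $\eps\to0$, solutions of \eqref{power} may concentrate at points or, when $V$ is symmetric, on spheres. Concentration on spheres of dimension $N-1$ was obtained in \cite{BaDA,AMN} for potentials bounded away from zero, and by Ambrosetti and Ruiz \cite{AR} for potentials that decay at most quadratically. Bonheure, Di Cosmo and Van Schaftingen \cite{BDV} allowed spheres of every dimension, singular potentials and arbitrarily fast decay. Their result contains the following model case.

\begin{theorem}[Bonheure--Di Cosmo--Van Schaftingen \cite{BDV}]\label{Th:model}
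Suppose that $N\ge3$, that $p>N/(N-2)$, and that $V\ge0$ is radial and continuous away from the origin. If $r^{N-1}V(r)^{\frac{p+1}{p-1}-\frac12}$ has a positive strict local minimum at $r_*>0$, then \eqref{power} has, for small $\eps$, positive radial solutions concentrating on $\{\abs{x}=r_*\}$.
\end{theorem}

The proof in \cite{BDV} rests on the penalization of del Pino and Felmer \cite{DF}, in the form given to it in \cite{BVS,MVS}; the related constructions in \cite{BDM,FP} follow the same plan. It requires a cut-off argument for the Palais--Smale condition, a limit problem with a discontinuous nonlinearity, a lower bound for the energy away from the peaks, and a barrier glued together from several comparison functions. The plane is treated separately.

The purpose of this note is to prove the general theorem of \cite{BDV} without any of these steps. We first write down a function
\[
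 W=h\,e^{-\lambda(\Phi+\Psi)/\eps}
\]
which is a supersolution of the linear equation on all of $\R^N\setminus\{0\}$. It yields a Hardy inequality and a comparison principle in every dimension. We then use a penalization that is both compact and small with respect to the Hardy weight, and we switch it on continuously. The Palais--Smale condition becomes immediate, every blow-up limit solves an autonomous equation, and the peaks are counted by integrating one nonnegative density.

The ingredients have precedents. Deriving the penalization from a supersolution is an idea of Moroz and Van Schaftingen for the Choquard equation \cite{MVS2}. The passage from positive supersolutions to Hardy inequalities and comparison principles is classical, see Agmon \cite{Ag}. Penalizations of order higher than $\eps^2$ occur in \cite{YZ,FP}, and a continuous cut-off in \cite{JT}. The blow-up and the reflection in Section~\ref{sec:asympt} come from \cite{BVS,BDV}. Our contribution is the single global barrier and the resulting arrangement of the proof. No lemma of these papers is used.

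One clause of the statement in \cite{BDV} has to be corrected. It asserts that the maximum of the solution is attained exactly in the linear span of the concentration sphere. We prove this for spheres of dimension $N-1$ and for H\"older continuous data. In general we prove it up to a distance $o(\eps)$, and we show by a counterexample that the exact assertion is false. All the other conclusions are obtained in full generality.

\section{Assumptions and main result}\label{sec:main}

The general equation is
\begin{equation}\label{eq}
 -\eps^2\Delta u+V(x)u=K(x)f(u),\qquad x\in\R^N.
\end{equation}
Let $N\ge2$, $1\le k\le N-1$ and $n:=N-k$. We fix a subspace $\HH\subset\R^N$ of dimension $n-1$ and split $x=(x',x'')\in\HH\times\HH^\perp$. A set or a function is \emph{invariant} if it is preserved by all the orthogonal maps that preserve $\HH$. With $\pi(x):=(x',\abs{x''})\in\R^n$, an invariant function can be written $u=\tilde u\circ\pi$, and
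\[
 \int_{\R^N}u=\omega_k\int_{\{y_n>0\}}\tilde u(y)\,y_n^k\,dy,
\]
where $\omega_k$ is the area of the unit $k$-sphere. For $z\in\HH^\perp\setminus\{0\}$, let $S_z$ be the sphere of $\HH^\perp$ centered at $0$ and passing through $z$. Then $d(x,S_z)=\abs{\pi(x)-\pi(z)}$.

\subsection{The potentials}
The functions $V,K\in C(\R^N\setminus\{0\})$ are nonnegative and invariant. The energy space $H^1_V$ is the completion of $C_c^\infty(\R^N\setminus\{0\})$ for the scalar product
\[
 \langle u,\varphi\rangle_\eps:=\int_{\R^N}\eps^2\nabla u\cdot\nabla\varphi+Vu\varphi,
\]
whose norm is denoted by $\norm{\cdot}_\eps$. Points have zero capacity, so this is the space of \cite{BDV}. Solutions are weak solutions in $H^1_V$, and pointwise statements refer to $\R^N\setminus\{0\}$.

\subsection{The nonlinearity}
The function $f$ is continuous on $\R$ and vanishes on $(-\infty,0]$. With $F(s):=\int_0^sf$, we require:
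\begin{itemize}
\item[$(f_1)$] $f(s)=O(s^q)$ as $s\to0^+$, for some $q>1$;
\item[$(f_2)$] $f(s)=O(s^p)$ as $s\to\infty$, for some $p>1$ with $\frac1{p+1}>\frac12-\frac1n$;
\item[$(f_3)$] $0<\theta F(s)\le f(s)s$ for $s>0$, for some $\theta>2$;
\item[$(f_4)$] $f(s)/s$ is nondecreasing on $(0,\infty)$.
\end{itemize}
By $(f_3)$, the function $\F(s):=\frac12f(s)s-F(s)$ is nonnegative.

\subsection{The growth conditions}
One of the following holds for large $\abs{x}$, with some $c>0$ and $\sigma\in\R$:
\begin{itemize}
\item[$(\mathcal G_\infty^1)$] $K=O(\abs{x}^\sigma)$ and $\sigma<(N-2)q-N$;
\item[$(\mathcal G_\infty^2)$] $V\ge c\abs{x}^{-2}$ and $K=O(\abs{x}^\sigma)$;
\item[$(\mathcal G_\infty^3)$] $V\ge c\abs{x}^{-\alpha}$ and $K=O(\exp(\sigma\abs{x}^{(2-\alpha)/2}))$, where $\alpha<2$.
\end{itemize}
One of the following holds for small $\abs{x}$, with some $c>0$ and $\tau\in\R$:
\begin{itemize}
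\item[$(\mathcal G_0^1)$] $K=O(\abs{x}^\tau)$ and $\tau>-2$;
\item[$(\mathcal G_0^2)$] $V\ge c\abs{x}^{-2}$ and $K=O(\abs{x}^\tau)$;
\item[$(\mathcal G_0^3)$] $V\ge c\abs{x}^{-\gamma}$ and $K=O(\exp(\tau\abs{x}^{(2-\gamma)/2}))$, where $\gamma>2$.
\end{itemize}

\subsection{The auxiliary potential}\label{sec:aux}
For $a,b>0$, the limit equation
\begin{equation}\label{lim}
 -\Delta v+av=bf(v)\qquad\text{in }\R^n
\end{equation}
has the functional $\I_{a,b}(v):=\int_{\R^n}\frac12(\abs{\nabla v}^2+av^2)-bF(v)$ on $H^1(\R^n)$. As in \cite{WZ,BDV}, let $\E(a,b)$ be the infimum of $\I_{a,b}$ on the Nehari set $\{v\ne0:\I_{a,b}'(v)v=0\}$, and put
\[
 \M(x):=\abs{x''}^k\,\E(V(x),K(x)),
\]
with $\M(x):=+\infty$ if $K(x)=0$. We recall the usual minimax formula \cite{Ra}.

\begin{lemma}\label{lem:E}
One has $\E(a,b)=\inf_\phi\max_{t\ge0}\I_{a,b}(t\phi)$, where $\phi$ runs over the nonzero, nonnegative, radial functions in $C_c^\infty(\R^n)$. In particular, $\E$ is nonincreasing in $b$.
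\end{lemma}

\begin{proof}
If $v\in H^1(\R^n)$ and $v_+\ne0$, then $\I_{a,b}(tv)$ is positive for small $t>0$ and tends to $-\infty$, by $(f_1)$--$(f_3)$. Its maximum is thus attained on the Nehari set. By $(f_4)$, each point of the Nehari set maximizes $\I_{a,b}$ on its ray. The formula therefore holds with the infimum taken over all such $v$. Replacing $v$ by the Schwarz rearrangement of $v_+$ does not increase $\I_{a,b}(tv)$, and we conclude by truncation and mollification.
\end{proof}

Finally, we assume that there is a bounded open invariant set $\Lambda$ with $\bar\Lambda\cap\HH=\emptyset$ and
\begin{equation}\label{well}
 0<m:=\inf_{\Lambda\cap\HH^\perp}\M<\inf_{\partial\Lambda\cap\HH^\perp}\M .
\end{equation}
We keep the standing convention of \cite[Section 2.5]{BDV} that, on $\bar\Lambda$, $V$ is positive and $\M$ is continuous.

\begin{theorem}\label{Th:main}
Under the above assumptions, there are $\eps_0,C,\lambda>0$ such that, for $0<\eps<\eps_0$, equation \eqref{eq} has a positive invariant solution $u_\eps$, and there is a point $x_\eps\in\Lambda\cap\HH^\perp$, with the following properties.
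\begin{enumerate}[(i)]
\item $\liminf_{\eps\to0}u_\eps(x_\eps)>0$ and $\lim_{\eps\to0}\M(x_\eps)=m$.
\item For every $x$,
\[
 u_\eps(x)\le C\exp\Bigl(-\frac\lambda\eps\,\frac{d(x,S_{x_\eps})}{1+d(x,S_{x_\eps})}\Bigr)(1+\abs{x}^2)^{-\frac{N-2}2}.
\]
\item The point $x_\eps$ is the projection on $\HH^\perp$ of a maximum point $\hat x_\eps\in\Lambda$ of $u_\eps$, and
\[
 \abs{\hat x_\eps-x_\eps}=o(\eps),\qquad u_\eps(x_\eps)=\max u_\eps-o(1).
\]
One has $\hat x_\eps=x_\eps$ if $k=N-1$, or if $V$ and $K$ are locally H\"older continuous in $\Lambda$ and $f$ is locally H\"older continuous in $(0,\infty)$.
\end{enumerate}
\end{theorem}

This is \cite[Theorem 3]{BDV}, except that the equality $\hat x_\eps=x_\eps$ is stated there without restriction. The estimate that appears in the proof there \cite[Proposition 4.7]{BDV} is the one of order $o(\eps)$, and Proposition~\ref{prop:counter} below disproves the unrestricted equality. We do not need two further hypotheses of \cite{BDV}: that $\Lambda$ is smooth, and that $m<2\inf_\Lambda\M$ when $k=N-2$.

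When $f(s)=s_+^p$, scaling gives
\begin{equation}\label{scaling}
 \E(a,b)=\E(1,1)\,a^{\frac{p+1}{p-1}-\frac n2}\,b^{-\frac2{p-1}},
\end{equation}
so Theorem~\ref{Th:model} is the case $K=1$, $k=N-1$.

The barrier is constructed in Section~\ref{sec:barrier} and the penalized problem is solved in Section~\ref{sec:penal}. Section~\ref{sec:asympt} proves existence, (i) and (ii), and Section~\ref{sec:max} deals with (iii). Throughout, $\eps$ is small, and $C,c$ are positive constants independent of $\eps$.

\section{Barrier functions}\label{sec:barrier}

By \eqref{well}, the invariant set $Z:=\{z\in\Lambda\cap\HH^\perp:\M(z)=m\}$ is nonempty and compact. We fix $\rho\in(0,1)$ so small that
\begin{equation}\label{T}
 T:=\{x:d(x,Z)\le4\rho\}\subset\Lambda\qquad\text{and}\qquad\M>m/2\ \text{ on }T.
\end{equation}

\subsection{The weights}
The growth conditions enter the proof only through the next lemma.

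\begin{lemma}\label{lem:weights}
There are $\kappa>0$ and smooth radial functions $h>0$, $H>0$, $\Psi\ge0$ on $\R^N\setminus\{0\}$, with $\Psi=0$ on $T$, such that
\begin{gather}
 h\le C(1+\abs{x})^{2-N},\qquad\abs{x}\abs{\nabla h}\le Ch,\qquad-\Delta h\ge(H-CV)h,\label{h}\\
 \abs{\nabla\Psi}^2+\abs{\Delta\Psi}+\abs{\nabla\Psi}/\abs{x}\le CV,\label{Psi}\\
 P:=Kh^{q-1}e^{-\kappa\Psi}=o(H)\qquad\text{as $\abs{x}\to0$ and as $\abs{x}\to\infty$.}\label{P}
\end{gather}
\end{lemma}

\begin{proof}
Write $r=\abs{x}$ and let $H:=c\,r^{\nu-2}(1+r^\nu)^{-2}$, with $\nu>0$ to be chosen. For $N\ge3$, take $h:=(1+r^\nu)^{-(N-2)/\nu}$, which satisfies
\[
 -\Delta h=(N-2)(N-2+\nu)\,r^{\nu-2}(1+r^\nu)^{-2}h.
\]
For $N=2$, the potential $V$ is radial, hence bounded below on a thin annulus around some circle $r=r_0$. Take $h:=2-\min(r/r_0,r_0/r)^\nu$, smoothed inside that annulus. Outside it, $-\Delta h=\nu^2r^{-2}\min(r/r_0,r_0/r)^\nu$. In both cases \eqref{h} holds if $c$ is small.

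For large $r$, let $\Psi$ be $0$, $\log r$ or $r^{(2-\alpha)/2}$, according as $(\mathcal G_\infty^1)$, $(\mathcal G_\infty^2)$ or $(\mathcal G_\infty^3)$ is assumed. For small $r$, let it be $0$, $\log(1/r)$ or $r^{(2-\gamma)/2}$, according to the condition $(\mathcal G_0^i)$. The left side of \eqref{Psi} is then $0$, $O(r^{-2})$, $O(r^{-\alpha})$ or $O(r^{-\gamma})$, as required. We cut these functions off to zero away from $T$, in annuli where the lower bound on $V$ already holds. This preserves \eqref{Psi}.

Under $(\mathcal G_\infty^1)$ we have $P/H=O(r^{\sigma-(N-2)q+N+\nu})$ at infinity, and under $(\mathcal G_0^1)$ we have $P/H=O(r^{\tau+2-\nu})$ at the origin. Both tend to zero if $\nu$ is small. In the four other cases, $\Psi\to\infty$ and $K/H=O(e^{C\Psi})$, so any large $\kappa$ will do.
\end{proof}

\subsection{The supersolution}
Let $\zeta$ be smooth and nondecreasing, with $\zeta(s)=s$ for $s\le\rho$ and $\zeta$ constant for $s\ge2\rho$. For $z\in\HH^\perp$ with $d(z,Z)\le\rho$, define
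\[
 \Phi(x):=\zeta\Bigl(\sqrt{\eps^2+d(x,S_z)^2}\Bigr),\qquad W_{\eps,z}:=h\,e^{-\lambda(\Phi+\Psi)/\eps},\qquad Q:=\eps^2H+\tfrac12V.
\]

\begin{proposition}\label{prop:W}
There is $\lambda>0$ such that, for all small $\eps$ and all such $z$,
\begin{equation}\label{super}
 -\eps^2\Delta W_{\eps,z}+VW_{\eps,z}\ge QW_{\eps,z}\qquad\text{in }\R^N\setminus\{0\}.
\end{equation}
\end{proposition}

\begin{proof}
The function $\Phi$ is constant outside $T$. On $T$, the functions $V$ and $\abs{x''}$ are bounded below, and $d(x,S_z)^2$ has bounded second derivatives. Hence $\abs{\nabla\Phi}\le C$ and $\abs{\Delta\Phi}\le C/\eps$ there. By \eqref{Psi}, the sum $\Theta:=\Phi+\Psi$ satisfies everywhere
\[
 \abs{\nabla\Theta}^2+\eps\abs{\Delta\Theta}+\abs{\nabla\Theta}/\abs{x}\le CV.
\]
For $\lambda\le1$, we deduce from \eqref{h} that
\[
\begin{split}
 -\eps^2\frac{\Delta W_{\eps,z}}{W_{\eps,z}}
 &=-\eps^2\frac{\Delta h}h+2\eps\lambda\frac{\nabla h\cdot\nabla\Theta}h+\eps\lambda\Delta\Theta-\lambda^2\abs{\nabla\Theta}^2\\
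 &\ge\eps^2H-C(\eps^2+\lambda)V,
\end{split}
\]
with $C$ independent of $\lambda$ and $z$. It suffices to have $C(\eps^2+\lambda)\le1/2$.
\end{proof}

\begin{lemma}\label{lem:comp}
One has
\begin{equation}\label{hardy}
 \int_{\R^N}Q\varphi^2\le\norm{\varphi}_\eps^2\qquad\text{for all }\varphi\in H^1_V,
\end{equation}
and in particular $H^1_V\subset H^1_{\mathrm{loc}}(\R^N\setminus\{0\})$. Moreover, let $u\in H^1_V$ solve $-\eps^2\Delta u+Vu=g$, where $g^2/Q$ is integrable, and let $W$ be a positive multiple of $W_{\eps,z}$. If $g\le\frac12Qu$ on $\{u>W\}$, then $u\le W$.
\end{lemma}

\begin{proof}
For $\varphi\in C_c^\infty(\R^N\setminus\{0\})$, test \eqref{super} with $\varphi^2/W$ and use the inequality $\nabla W\cdot\nabla(\varphi^2/W)\le\abs{\nabla\varphi}^2$. This gives \eqref{hardy}.

Next, let $u_j\in C_c^\infty(\R^N\setminus\{0\})$ tend to $u$ in $H^1_V$. Testing \eqref{super} with the compactly supported function $\psi_j:=(u_j-W)_+$ gives
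\[
 \norm{\psi_j}_\eps^2\le\langle u_j,\psi_j\rangle_\eps-\int QW\psi_j.
\]
Thus $(\psi_j)$ is bounded in $H^1_V$, and it converges weakly to $\psi:=(u-W)_+$. By Fatou's lemma and \eqref{hardy},
\[
 \norm{\psi}_\eps^2\le\int(g-QW)\psi\le\frac12\int Q\psi^2\le\frac12\norm{\psi}_\eps^2,
\]
so $\psi=0$.
\end{proof}

\section{The penalization scheme}\label{sec:penal}

Choose a continuous invariant function $\chi$ with values in $[0,1]$, equal to $1$ where $d(x,Z)\le3\rho$ and to $0$ outside $T$. We put
\[
 g_\eps(x,s):=\chi Kf(s)+(1-\chi)\min\bigl(Kf(s),\eps^3Ps_+\bigr).
\]
By $(f_1)$, there is $\delta>0$ such that $Kf(s)\le Vs/4$ on $T$ for $0\le s\le\delta$. Since $P\le CH$ by \eqref{P}, we have
\begin{gather}
 0\le g_\eps(x,s)-\chi Kf(s)\le\eps^3Ps_+\le C\eps Qs_+,\label{g1}\\
 g_\eps(x,s)\le\tfrac12Qs_+\qquad\text{if $x\notin T$ or $s\le\delta$.}\label{g2}
\end{gather}

\begin{proposition}\label{prop:exist}
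For small $\eps$, the equation
\begin{equation}\label{pen}
 -\eps^2\Delta u+Vu=g_\eps(x,u)
\end{equation}
has a positive invariant solution $u_\eps\in H^1_V\cap C^1(\R^N\setminus\{0\})$ such that
\begin{equation}\label{bounds}
 \norm{u_\eps}_\eps^2\le C\eps^n,\qquad\limsup_{\eps\to0}\frac1{\omega_k\eps^n}\int_{\R^N}\chi K\F(u_\eps)\le m.
\end{equation}
\end{proposition}

\begin{proof}
On the space $X$ of invariant functions in $H^1_V$, consider
\[
 J_\eps(u):=\frac12\norm{u}_\eps^2-\int_{\R^N}\int_0^{u(x)}g_\eps(x,s)\,ds\,dx.
\]
The space $X$ embeds compactly in $L^{p+1}(T)$, by Rellich's theorem in dimension $n$. It also embeds compactly in $L^2(P\,dx)$: Rellich's theorem applies on annuli, and the tails are uniformly small by \eqref{P} and \eqref{hardy}. In view of \eqref{g1}, $J_\eps$ is of class $C^1$ and its gradient is the identity minus a compact map. Moreover, \eqref{g1} and \eqref{hardy} give
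\begin{align}
 J_\eps(u)-\tfrac1\theta J_\eps'(u)u&\ge\bigl(\tfrac12-\tfrac1\theta-C\eps\bigr)\norm{u}_\eps^2,\label{J1}\\
 J_\eps(u)-\tfrac12J_\eps'(u)u&\ge\int\chi K\F(u)-C\eps\norm{u}_\eps^2.\label{J2}
\end{align}
By \eqref{J1}, Palais--Smale sequences are bounded, and so they have convergent subsequences. By \eqref{g2} and $(f_2)$, $J_\eps(u)\ge\frac14\norm{u}_\eps^2-C_\eps\norm{u}_\eps^{p+1}$.

Let $c_\eps$ be the infimum, over the paths in $X$ from $0$ to $\{J_\eps<0\}$, of the maximum of $J_\eps$ along the path. Take $z\in Z$ and $\phi$ as in Lemma~\ref{lem:E}. The function $\phi_\eps(x):=\phi((\pi(x)-\pi(z))/\eps)$ belongs to $X$ and is supported in $\{\chi=1\}$. Changing variables, we find
\[
 \eps^{-n}J_\eps(t\phi_\eps)\to\omega_k\abs{z}^k\,\I_{V(z),K(z)}(t\phi),
\]
uniformly for bounded $t\ge0$, and the limit is negative for large $t$. Hence such paths exist and, by Lemma~\ref{lem:E}, $\limsup_{\eps\to0}\eps^{-n}c_\eps\le\omega_km$. The mountain pass theorem \cite{Wi} provides a critical point $u_\eps$ at the level $c_\eps>0$. The bounds \eqref{bounds} follow from \eqref{J1} and \eqref{J2}.

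Averaging test functions over the symmetry group shows that $u_\eps$ solves \eqref{pen} in $\R^N\setminus\{0\}$, and testing with its negative part shows that $u_\eps\ge0$. Near $T$ the equation for $\tilde u_\eps$ is subcritical in dimension $n$, while outside $T$ the ratio $g_\eps(x,s)/s$ is locally bounded in $x$, uniformly in $s$. Elliptic regularity and the strong maximum principle \cite{GT} show that $u_\eps$ is $C^1$ and positive. In particular $g_\eps(x,u_\eps)\le C_\eps Qu_\eps$, so $g_\eps(x,u_\eps)^2/Q$ is integrable and \eqref{pen} can be tested with every element of $H^1_V$.
\end{proof}

\section{Asymptotics of solutions}\label{sec:asympt}

We shall locate the invariant set
\[
 A_\eps:=\{x\in T:u_\eps(x)\ge\delta\}.
\]
It is not empty: otherwise \eqref{g2} and \eqref{hardy} would give $\norm{u_\eps}_\eps^2\le\frac12\norm{u_\eps}_\eps^2$.

\begin{lemma}\label{lem:blowup}
Let $\eps_j\to0$ and let $x_j\in A_{\eps_j}$ tend to $\bar x$. Put $a:=V(\bar x)$ and $b:=\chi(\bar x)K(\bar x)$. Then $b>0$ and, along a subsequence, the functions
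\[
 v_j(y):=\tilde u_{\eps_j}(\pi(x_j)+\eps_jy)
\]
converge in $C^1_{\mathrm{loc}}(\R^n)$ to a positive solution $v\in H^1(\R^n)$ of \eqref{lim}. Furthermore,
\begin{equation}\label{mass}
 \lim_{R\to\infty}\lim_{j\to\infty}\frac1{\omega_k\eps_j^n}\int_{\{\abs{\pi(x)-\pi(x_j)}<R\eps_j\}}\chi K\F(u_{\eps_j})=\abs{\bar x''}^k\,\I_{a,b}(v)\ge\M(\bar x).
\end{equation}
\end{lemma}

\begin{proof}
Since $V$ and $\abs{x''}$ are bounded below near $T$, the first bound in \eqref{bounds} gives $\limsup_j\norm{v_j}_{H^1(B_R)}\le C$, with $C$ independent of $R$. With $V$ and $g_{\eps_j}$ evaluated at the rescaled point, the equation reads
\begin{equation}\label{rescaled}
 -\Delta v_j-\frac{k\eps_j}{\abs{x_j''}+\eps_jy_n}\,\partial_nv_j+Vv_j=g_{\eps_j}(\cdot,v_j).
\end{equation}
Its right side is at most $C(v_j+v_j^p)$, with $p$ subcritical. The usual bootstrap bounds $(v_j)$ in $W^{2,s}_{\mathrm{loc}}$ for every $s<\infty$. A subsequence thus converges in $C^1_{\mathrm{loc}}$ to some nonnegative $v\in H^1(\R^n)$, which solves \eqref{lim} by \eqref{g1}. As $v(0)\ge\delta$, we must have $b>0$ and $v>0$, and $v$ lies on the Nehari set. The double limit in \eqref{mass} equals $\abs{\bar x''}^kb\int\F(v)$, and
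\[
 b\int_{\R^n}\F(v)=\I_{a,b}(v)\ge\E(a,b)\ge\E(a,K(\bar x)).\qedhere
\]
\end{proof}

Let $\hat x_\eps\in A_\eps$ be a maximum point of $u_\eps$ on $T$, and let $x_\eps:=(0,\hat x_\eps'')$.

\begin{proposition}\label{prop:conc}
For small $\eps$, one has $u_\eps(x)\le C$ and $d(x,S_{x_\eps})\le C\eps$ for all $x\in A_\eps$. Moreover, $d(x_\eps,Z)\to0$ and $\liminf_{\eps\to0}u_\eps(x_\eps)>0$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:blowup}, applied at the points $\hat x_\eps$, shows that $u_\eps(\hat x_\eps)$ is bounded.

The diameter of $\pi(A_\eps)$ is $O(\eps)$. If not, the lemma applies to two sequences, with limits $\bar x_1,\bar x_2\in T$, for which the domains of integration in \eqref{mass} are eventually disjoint for every $R$. Since $\F\ge0$, \eqref{bounds} gives $m\ge\M(\bar x_1)+\M(\bar x_2)$, contrary to \eqref{T}.

By invariance, $(-\hat x_\eps',\hat x_\eps'')\in A_\eps$. Hence $\abs{\hat x_\eps'}\le C\eps$, and $d(x,S_{x_\eps})\le C\eps$ on $A_\eps$. Every cluster point $\bar x$ of $(\hat x_\eps)$ therefore lies in $\Lambda\cap\HH^\perp$. It satisfies $\M(\bar x)\le m$ by \eqref{mass} and \eqref{bounds}, so $\bar x\in Z$. The last assertion holds because $\abs{\hat x_\eps-x_\eps}\le C\eps$ and the limits $v$ are positive.
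\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:main}: existence, \textup{(i)} and \textup{(ii)}]
Assertion (i) follows from Proposition~\ref{prop:conc}, which also allows us to take $z=x_\eps$ in the barrier. On $A_\eps$ we have $\Psi=0$ and $\Phi\le C\eps$, so $W_{\eps,x_\eps}\ge c$. Hence $u_\eps\le C_0W_{\eps,x_\eps}$ on $A_\eps$, with $C_0$ independent of $\eps$. Outside $A_\eps$, \eqref{g2} gives $g_\eps(x,u_\eps)\le\frac12Qu_\eps$. By Lemma~\ref{lem:comp},
\begin{equation}\label{decay}
 u_\eps\le C_0W_{\eps,x_\eps}\le C_0h\exp\Bigl(-\frac\lambda\eps\bigl(\min(d(x,S_{x_\eps}),\rho)+\Psi\bigr)\Bigr)
\end{equation}
everywhere. Since $\min(d,\rho)\ge\rho d/(1+d)$, this gives (ii), with $\lambda\rho$ in place of $\lambda$.

Where $\chi<1$, we have $d(x,S_{x_\eps})\ge\rho$. For small $\eps$, \eqref{decay} then gives $u_\eps<\delta$ and, by $(f_1)$,
\[
 K\frac{f(u_\eps)}{u_\eps}\le CKu_\eps^{q-1}\le Ce^{-(q-1)\lambda\rho/\eps}\,Kh^{q-1}e^{-(q-1)\lambda\Psi/\eps}\le\eps^3P.
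\]
Thus $g_\eps(x,u_\eps)=Kf(u_\eps)$ everywhere, and $u_\eps$ solves \eqref{eq}. As $u_\eps<\delta$ outside $T$, the point $\hat x_\eps$ is a global maximum point.
\end{proof}

The factor $e^{-\lambda\Psi/\eps}$ in \eqref{decay} also gives the faster decay, at infinity or at the origin, that is available under the conditions of the second and third types.

\section{The maximum points}\label{sec:max}

\subsection{Position of the maximum}
Here we use one fact about the limit equation, due to Byeon, Jeanjean and Mari\c s \cite[Theorem 7 and Remark 10]{BJM}. \emph{Let $n\ge2$, and let $f$ be continuous and satisfy $(f_1)$--$(f_3)$. If a positive solution of \eqref{lim} has the least energy among the nontrivial solutions in $H^1(\R^n)$, then it is radial and nonincreasing about some point.}

\begin{proof}[Proof of Theorem~\ref{Th:main}\,\textup{(iii)}]
If $k=N-1$, then $\HH=\{0\}$ and there is nothing to prove. Otherwise, take any sequence $\eps_j\to0$ and apply Lemma~\ref{lem:blowup} at the points $\hat x_{\eps_j}$, along a subsequence. Here $\bar x\in Z$, so $b=K(\bar x)$, and \eqref{mass} and \eqref{bounds} force $\I_{a,b}(v)=\E(a,b)$. Thus $v$ is radial and nonincreasing about a point $y_0$. By $(f_4)$,
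\[
 0<\int\abs{\nabla v}^2=\int\bigl(bf(v)v-av^2\bigr)\le\Bigl(b\frac{f(v(y_0))}{v(y_0)}-a\Bigr)\int v^2,
\]
whence $\Delta v(y_0)<0$. It follows that $y_0$ is the only maximum point of $v$.

Now $v_j$ attains its maximum both at $0$ and at $(-2\hat x_{\eps_j}'/\eps_j,0)$, and the latter points form a bounded sequence. Hence $y_0=0$ and $\hat x_{\eps_j}'/\eps_j\to0$. The two estimates in (iii) follow.

If the data are H\"older continuous, Schauder estimates for \eqref{rescaled} give $v_j\to v$ in $C^2_{\mathrm{loc}}$. The matrix $D^2v(0)=\frac1n\Delta v(0)\,\mathrm{Id}$ is negative definite, so $v_j$ is eventually strictly concave on a fixed ball about $0$. Its two maximum points then coincide.
\end{proof}

\subsection{A counterexample}
This subsection is independent of the proof of Theorem~\ref{Th:main}. It exploits the classical fact that a function with a continuous Laplacian may have unbounded second derivatives.

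Take $N=3$, $k=1$, $K=1$ and $f(s)=s_+^5$, and identify $\HH$ with $\R$. For $\varrho=\sqrt{t^2+s^2}$, set
\[
 \beta(\varrho):=\max\bigl(1,\log(1/\varrho)\bigr)^{-1/2},\qquad\Gamma(t,s):=\beta(\varrho)\frac{t^2}{\varrho^2},\qquad\Gamma(0,0):=0.
\]
The function $\Gamma$ is continuous, with $0\le\Gamma\le1$ and $\abs{\nabla\Gamma}\le C/\varrho$. It is even in both variables and nondecreasing in $\abs{t}$, strictly so when $s\ne0$. Let
\[
 V(x):=\abs{x}^{-2}\bigl(1+\Gamma(\log\abs{x},x'/\abs{x})\bigr).
\]
Conditions $(\mathcal G_0^2)$ and $(\mathcal G_\infty^2)$ hold, and $\M=\E(1,1)(1+\Gamma)^{1/2}\abs{x''}/\abs{x}$ by \eqref{scaling}. All the hypotheses of \cite[Theorem 3]{BDV} are met if $\Lambda$ is a thin solid torus around the unit circle of $\HH^\perp$.

\begin{proposition}\label{prop:counter}
For these data, there is no sequence $\eps\to0$ along which \eqref{eq} has positive solutions, invariant or not, that attain their maximum at a point $x_\eps\in\Lambda\cap\HH^\perp$ and satisfy \textup{(i)} and \textup{(ii)} of Theorem~\ref{Th:main}.
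\end{proposition}

\begin{proof}
Suppose that $u=u_\eps$ is such a sequence, and let $\mu:=u(x_\eps)$, so that $c\le\mu\le C$. We show that $u$ is almost maximal at a point of the unit circle, and then that this is incompatible with the roughness of $V$.

\medbreak\noindent\textit{Step 1: moving planes.} On the cylinder $\R\times\mathbb S^2$, the function $w(t,\xi):=e^{t/2}u(e^t\xi)$ solves
\[
 -\eps^2\Delta w+\bigl(1+\eps^2/4+\Gamma(t,\xi')\bigr)w=w^5,
\]
and $w\le Ce^{-\abs{t}/2}$ by (ii). We claim that $w(t,\xi)\le w(0,\xi)$, and use the method of \cite{GNN}. For $t>\ell>0$, the difference $D_\ell(t,\xi):=w(2\ell-t,\xi)-w(t,\xi)$ satisfies
\[
 -\eps^2\Delta D_\ell+b_\ell D_\ell=\bigl(\Gamma(t,\xi')-\Gamma(2\ell-t,\xi')\bigr)w(2\ell-t,\xi),
\]
with $b_\ell$ bounded. The right side is nonnegative and not identically zero. Choose $L$ such that $5w^4\le1$ for $t\ge L$. Where $t>L$ and $D_\ell<0$, we have $b_\ell>0$, so $D_\ell$ has no negative minimum in $\{t>L\}$. In particular $D_\ell\ge0$ for $\ell\ge L$.

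If $D_{\ell_0}\ge0$ for some $\ell_0>0$, the strong maximum principle and Hopf's lemma give $D_{\ell_0}>0$ and $\partial_tw(\ell_0,\cdot)<0$. For $\ell$ near $\ell_0$, we then have $D_\ell>0$ on $\{\ell<t\le L\}$, and hence $D_\ell\ge0$. The set of $\ell>0$ with $D_\ell\ge0$ is thus nonempty, open and closed. So $w$ is nonincreasing in $t$ for $t\ge0$. The same argument for $t\le0$ proves the claim.

For $z:=x_\eps/\abs{x_\eps}$, the claim gives $u(z)\ge\abs{x_\eps}^{1/2}\mu\ge c$. By (ii) at the point $z$, this forces $\abs{\abs{x_\eps}-1}\le C\eps$. Consequently $\mu-u(z)\le C\eps$.

\medbreak\noindent\textit{Step 2: a divergent integral.} Use orthonormal coordinates with $y_1$ along $z$ and $y_2$ along $\HH$, and write $\varrho=\abs{(y_1,y_2)}$. The function $U(y):=\mu-u(z+\eps y)$ is nonnegative, $U(0)\le C\eps$, and $U$ and $\Delta U=Ku^5-Vu$ are bounded on $B_3$. Hence $\nabla U$ is bounded on $B_2$, and the mean value inequality gives
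\begin{equation}\label{mean}
 \int_{B_r}U\le Cr^3\bigl(U(0)+r^2\bigr)\le Cr^5\qquad\text{for }\sqrt\eps\le r\le2.
\end{equation}
At $x=z+\eps y$ we have $(\log\abs{x},x'/\abs{x})=\eps(y_1,y_2)+O(\eps^2\abs{y}^2)$. By the bounds on $\Gamma$ and $\nabla\Gamma$, and since $\abs{y}\le\abs{y}^2/\varrho$, it follows that in $B_2$
\begin{equation}\label{DeltaU}
 \Delta U=u(z)^5-u(z)-u(z)\,\Gamma(\eps y_1,\eps y_2)+O(\abs{y}^2/\varrho).
\end{equation}

The function $Y:=(y_1^2-y_2^2)/\abs{y}^5$ is harmonic away from $0$ and has mean zero on spheres. Let $\eta\ge0$ be a radial cut-off, equal to $1$ for $2\sqrt\eps\le\abs{y}\le1$ and supported in $\sqrt\eps\le\abs{y}\le2$, with $\abs{D^i\eta}\le C\abs{y}^{-i}$ for $i\le2$. Then $\Delta(\eta Y)$ is $O(\abs{y}^{-5})$ and is supported in the two transition shells. By \eqref{mean}, the integral $\int\eta Y\Delta U=\int U\Delta(\eta Y)$ is bounded. In \eqref{DeltaU}, the constant terms contribute nothing to this integral, and the error term contributes at most $C\int_{B_2}(\abs{y}\varrho)^{-1}<\infty$. Therefore
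\[
 \int\eta Y\,\Gamma(\eps y_1,\eps y_2)\,dy\le C.
\]
On the other hand, $\int_0^{2\pi}\cos2\vartheta\cos^2\vartheta\,d\vartheta=\pi/2$. In cylindrical coordinates, the last integral thus equals
\[
 \frac\pi2\int_0^\infty\!\!\int_\R\eta\,\beta(\eps\varrho)\frac{\varrho^3}{\abs{y}^5}\,dy_3\,d\varrho
 \ge c\,\beta(\eps^{3/2})\int_{2\sqrt\eps}^{1/2}\frac{d\varrho}\varrho\ge c\,\abs{\log\eps}^{1/2},
\]
where we have kept only the region $\abs{y_3}\le\varrho$. This is a contradiction for small $\eps$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ag} S. Agmon, \emph{On positivity and decay of solutions of second order elliptic equations on Riemannian manifolds}, Methods of functional analysis and theory of elliptic equations (Naples, 1982), Liguori, Naples, 1983, 19--52.

\bibitem{AMN} A. Ambrosetti, A. Malchiodi and W.-M. Ni, \emph{Singularly perturbed elliptic equations with symmetry: existence of solutions concentrating on spheres, I}, Comm. Math. Phys. \textbf{235} (2003), 427--466.

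\bibitem{AR} A. Ambrosetti and D. Ruiz, \emph{Radial solutions concentrating on spheres of nonlinear Schr\"odinger equations with vanishing potentials}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{136} (2006), 889--907.

\bibitem{BaDA} M. Badiale and T. D'Aprile, \emph{Concentration around a sphere for a singularly perturbed Schr\"odinger equation}, Nonlinear Anal. \textbf{49} (2002), 947--985.

\bibitem{BDM} D. Bonheure, J. Di Cosmo and C. Mercuri, \emph{Concentration on circles for nonlinear Schr\"odinger--Poisson systems with unbounded potentials vanishing at infinity}, Commun. Contemp. Math. \textbf{14} (2012), 1250009.

\bibitem{BDV} D. Bonheure, J. Di Cosmo and J. Van Schaftingen, \emph{Nonlinear Schr\"odinger equation with unbounded or vanishing potentials: solutions concentrating on lower dimensional spheres}, J. Differential Equations \textbf{252} (2012), 941--968. Statements and numbering are quoted from arXiv:1009.2600.

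\bibitem{BVS} D. Bonheure and J. Van Schaftingen, \emph{Bound state solutions for a class of nonlinear Schr\"odinger equations}, Rev. Mat. Iberoam. \textbf{24} (2008), 297--351.

\bibitem{BJM} J. Byeon, L. Jeanjean and M. Mari\c s, \emph{Symmetry and monotonicity of least energy solutions}, Calc. Var. Partial Differential Equations \textbf{36} (2009), 481--492. Numbering is quoted from arXiv:0806.0299.

\bibitem{DF} M. del Pino and P. Felmer, \emph{Local mountain passes for semilinear elliptic problems in unbounded domains}, Calc. Var. Partial Differential Equations \textbf{4} (1996), 121--137.

\bibitem{FP} G. M. Figueiredo and M. T. O. Pimenta, \emph{Nodal solutions of a NLS equation concentrating on lower dimensional spheres}, arXiv:1503.08657.

\bibitem{GNN} B. Gidas, W.-M. Ni and L. Nirenberg, \emph{Symmetry and related properties via the maximum principle}, Comm. Math. Phys. \textbf{68} (1979), 209--243.

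\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, Berlin, 2001.

\bibitem{JT} L. Jeanjean and K. Tanaka, \emph{Singularly perturbed elliptic problems with superlinear or asymptotically linear nonlinearities}, Calc. Var. Partial Differential Equations \textbf{21} (2004), 287--318.

\bibitem{MVS} V. Moroz and J. Van Schaftingen, \emph{Semiclassical stationary states for nonlinear Schr\"odinger equations with fast decaying potentials}, Calc. Var. Partial Differential Equations \textbf{37} (2010), 1--27.

\bibitem{MVS2} V. Moroz and J. Van Schaftingen, \emph{Semi-classical states for the Choquard equation}, Calc. Var. Partial Differential Equations \textbf{52} (2015), 199--235.

\bibitem{Ra} P. H. Rabinowitz, \emph{On a class of nonlinear Schr\"odinger equations}, Z. Angew. Math. Phys. \textbf{43} (1992), 270--291.

\bibitem{WZ} X. Wang and B. Zeng, \emph{On concentration of positive bound states of nonlinear Schr\"odinger equations with competing potential functions}, SIAM J. Math. Anal. \textbf{28} (1997), 633--655.

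\bibitem{Wi} M. Willem, \emph{Minimax theorems}, Birkh\"auser, Boston, 1996.

\bibitem{YZ} H. Yin and P. Zhang, \emph{Bound states of nonlinear Schr\"odinger equations with potentials tending to zero at infinity}, J. Differential Equations \textbf{247} (2009), 618--647.

\end{thebibliography}

\end{document}
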